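\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cotgb}{T^{\ast}M}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\circl}{\mathbb{T}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\val}{val}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}

\title{Non-contractible periodic orbits on twisted cotangent bundles above the Ma\~n\'e critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A compactly supported Hamiltonian on $\cotgb$ which is large on the zero section has a one-periodic orbit in a prescribed free homotopy class. Niche and Gong showed that this survives a sufficiently weak magnetic field. We remove the smallness assumption. For any closed manifold $M$, any magnetic field with finite Ma\~n\'e critical value and any non-trivial class $\alpha$, a compactly supported Hamiltonian has two one-periodic orbits in $\alpha$ once it exceeds an explicit constant on a single kinetic energy level, at or above the critical one. If $M$ is negatively curved it has four. Examples show that the energy threshold, the constant and the number four are optimal. We deduce exact values of the Biran-Polterovich-Salamon capacity of twisted disc bundles and an almost existence theorem.
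\end{abstract}

\section{Introduction}

This paper concerns one-periodic orbits, in a prescribed free homotopy class, of compactly supported Hamiltonians in the presence of a magnetic field. Our aim is to find out how strong the field may be. We first fix notation and recall what is known.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. In $\cotgb$ we set $U_R=\{|p|<R\}$, $\bar U_r=\{|p|\le r\}$ and $\Sigma_r=\{|p|=r\}$. A magnetic field is a closed $2$-form $\sigma$ on $M$, and $\|\sigma\|$ is the maximum of $\sigma(u,v)$ over unit vectors. Hamiltonian vector fields are defined by $i_{X_H}\omega=-dH$, where $\omega=d\lambda+\pi^{\ast}\sigma$ and $\lambda=p\,dq$. Throughout, $\alpha$ is a non-trivial free homotopy class of loops, $\gamma_\alpha$ is a shortest loop in $\alpha$ and $l_\alpha>0$ is its length. We write $\mathcal H_R=C^\infty_c(U_R\times S^1)$, where $S^1=\reals/\integers$.

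The basic result is due to Biran, Polterovich and Salamon for flat tori and negatively curved manifolds, and to Weber in general.

\begin{teo}{\bf (\cite{bps}, \cite{weber})}\label{t-weber}
Let $\sigma=0$. Every $H\in\mathcal H_R$ with $\min_{M\times S^1}H\ge R\,l_\alpha$ has a one-periodic orbit in $\alpha$.
\end{teo}

The class $\alpha$ is called {\it $\sigma$-atoroidal} if $\sigma$ integrates to zero over every torus swept out by loops in $\alpha$. The results closest to ours are the following.

\begin{teo}{\bf (\cite{niche}, \cite{gong})}\label{t-known}
Let $H\in\mathcal H_R$ and $\min_{M\times S^1}H>R\,l_\alpha$.
\begin{itemize}
\item[a)] (Niche) If $M$ is negatively curved and $\|\sigma\|_{C^1}<\epsilon(H,g)$, then $H$ has a one-periodic orbit in $\alpha$. One $\epsilon$ serves all $H$ for which every $H_t$ is constant and maximal on a fixed neighbourhood of $M$.
\item[b)] (Gong) If $\alpha$ is $\sigma$-atoroidal and $\sigma$ has a primitive of at most linear growth on the universal cover, then $H$ has a one-periodic orbit in $\alpha$ for the field $\delta\sigma$, whenever $|\delta|<\delta_0(H,g,\sigma,\alpha)$.
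\end{itemize}
\end{teo}

Gong also replaces the $C^1$ norm by the $C^0$ norm in the first assertion of a), and obtains thresholds which are uniform over Hamiltonians lying between two fixed functions. All these proofs compute a filtered Floer homology for $\sigma=0$ and then argue that it persists, by structural stability in \cite{niche} and by a deformation of the symplectic form in \cite{gong}. They are therefore confined to weak fields. We work with the given field from the start. We discretize the action functional and write down two cycles which link; the magnetic field enters only through the values of the action on these cycles. \\

We now state our results. Let $\tilde\sigma$ be the lift of $\sigma$ to the universal cover $\widetilde M$, and put
\[
r_\sigma=\inf\Big\{\sup_{\widetilde M}|\theta| : d\theta=\tilde\sigma\Big\}\in[0,\infty].
\]
Thus $\frac12 r_\sigma^2$ is the Ma\~n\'e critical value of the kinetic energy, see \cite{cfp}. If $\alpha$ is $\sigma$-atoroidal, a loop $q\in\alpha$ has a well defined {\it flux} $\Phi(q)=\int w^{\ast}\sigma$, where $w:[0,1]\times S^1\to M$ is any homotopy from $\gamma_\alpha$ to $q$. Writing $l(q)$ for the length, we set
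\[
L_\alpha(\rho)=\inf_{q\in\alpha}\big(\rho\,l(q)-\Phi(q)\big),\qquad C_\alpha(r,R)=L_\alpha(R)-L_\alpha(r).
\]
If $r_\sigma<\infty$, every class is $\sigma$-atoroidal and $L_\alpha$ is finite on $[r_\sigma,\infty)$ (Lemma \ref{l-mane}). To count orbits we use the following condition, where $S\in\pi_1(M)$ represents $\alpha$ and $Z(S)$ is its centralizer:
\begin{itemize}
\item[$(\ast)$] there is a homomorphism $\psi:Z(S)\to\integers$ with $\psi(S)\ne0$.
\end{itemize}
It holds if $\alpha$ is non-zero in $H_1(M;\reals)$. It also holds for every $\alpha$ if $M$ is negatively curved, since $Z(S)$ is then infinite cyclic \cite{kling}.

\begin{teo}\label{t-main}
Let $r_\sigma\le r<R$. Every $H\in\mathcal H_R$ with
\[
\int_0^1\min_{\Sigma_r}H_t\,dt\ \ge\ C_\alpha(r,R)
\]
has at least two one-periodic orbits in $\alpha$, and at least four if $(\ast)$ holds.
\end{teo}

There is no assumption on the curvature or on the nondegeneracy of the orbits. Apart from the support condition, nothing is asked of $H$ away from $\Sigma_r$; for $r>0$ it may be very negative on $M$. For $\sigma=0$ we have $C_\alpha(r,R)=(R-r)l_\alpha$, and the case $r=0$ contains Theorem \ref{t-weber}. In the setting of \cite{niche} we obtain

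\begin{cor}\label{c-neg}
Let $M$ have sectional curvature at most $-1$ and let $\|\sigma\|\le r<R$. Every $H\in\mathcal H_R$ with
\[
\min_{\Sigma_r\times S^1}H\ \ge\ l_\alpha\Big(R-\sqrt{r^2-\|\sigma\|^2}\Big)
\]
has at least four one-periodic orbits in $\alpha$.
\end{cor}

So in the uniform part of Theorem \ref{t-known}\,a), the bound on the field may be taken to be the radius of the neighbourhood, in the $C^0$ norm, and $H_t$ need be neither constant nor maximal there. When $r_\sigma=\infty$ our method still applies to weak fields, and removes the growth condition from Theorem \ref{t-known}\,b).

\begin{teo}\label{t-weak}
Let $H\in\mathcal H_R$, and consider magnetic fields for which $\alpha$ is $\sigma$-atoroidal.
\begin{itemize}
\item[a)] If $\int_0^1\min_MH_t\,dt>R\,l_\alpha$, there is $\epsilon=\epsilon(H,R,g,\alpha)>0$ such that the conclusion of Theorem \ref{t-main} holds whenever $\|\sigma\|<\epsilon$.
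\item[b)] Given $0<r<R$ and $m\ge0$, there is $\epsilon=\epsilon(r,R,m,g,\alpha)>0$ such that $H$ has a one-periodic orbit in $\alpha$ whenever $\|\sigma\|<\epsilon$ and
\[
k:=\int_0^1\min_{\bar U_r}H_t\,dt\ge R\,l_\alpha,\qquad \int_0^1\max H_t\,dt\le k+m .
\]
\end{itemize}
\end{teo}

{\bf Remark} The class of Hamiltonians in the uniform part of Theorem \ref{t-known}\,a) corresponds to $m=0$. The atoroidal hypothesis cannot be omitted: on a flat $2$-torus with a non-zero constant field, all orbits of a function of $|p|$ are contractible. \\

For a compact set $A\subset U_R$, the capacity $c_{BPS}(U_R,A;\alpha)$ of \cite{bps} is the infimum of those $k>0$ such that every $H\in\mathcal H_R$ with $H\ge k$ on $A\times S^1$ has a one-periodic orbit in $\alpha$. Theorem \ref{t-main} gives at once

\begin{cor}\label{c-cap}
For $r_\sigma\le r<R$,
\[
c_{BPS}(U_R,\bar U_r;\alpha)\le c_{BPS}(U_R,\Sigma_r;\alpha)\le C_\alpha(r,R).
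\]
\end{cor}

The next proposition shows that neither the constant nor the range of $r$ in Theorem \ref{t-main} can be improved in general.

\begin{prop}\label{p-sharp}
\begin{itemize}
\item[a)] Both inequalities in Corollary \ref{c-cap} are equalities if $\sigma=0$. The same is true if, for each $\rho\in(r,R)$, the flow of $-|p|$ has only one closed orbit in $\alpha$ on $\Sigma_\rho$; in particular, if $M$ is negatively curved and $\|\sigma\|_{C^1}/r$ is small.
\item[b)] Let $M$ be an oriented surface of curvature $-1$, and let $\sigma$ be $s>0$ times the area form. Then $r_\sigma=s$ and, for $0\le r<R$, both capacities are equal to
\[
\begin{cases}
l_\alpha\big(\sqrt{R^2-s^2}-\sqrt{r^2-s^2}\,\big) & \text{if } r\ge s,\\
+\infty & \text{if } r<s.
\end{cases}
\]
\end{itemize}
\end{prop}

We do not claim that the capacity is infinite below $r_\sigma$ for every $M$ and $\sigma$. Our last result concerns autonomous Hamiltonians, which need not be convex.

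\begin{cor}\label{c-ae}
Let $r_\sigma<\infty$ and let $F:\cotgb\to\reals$ be smooth, proper and bounded below. For almost every $e>\max_{\bar U_{r_\sigma}}F$, the level $\{F=e\}$ carries a closed orbit in every non-trivial free homotopy class.
\end{cor}

For $\sigma=0$, almost existence is due to Salom\~ao and Weber \cite{sw}. Gong \cite{gong} proved it for one class, a bounded interval of energies and a field which is small in terms of these data. For the kinetic energy, Merry \cite{merry} found orbits on every level above the critical one. If $\sigma$ is exact on $M$, a translation in the fibres and the Finsler version of Theorem \ref{t-weber}, due to Gong and Xue \cite{gx}, give one orbit for Hamiltonians which are large on a Lagrangian graph. For Floer homology of Hamiltonians growing at infinity on twisted cotangent bundles, see \cite{fmp} and \cite{gm}. As for the method, discrete action functionals go back to Chaperon \cite{chaperon} and, on cotangent bundles, to Gol\'e \cite{gole}. Linking arguments on cotangent bundles were used by Hofer and Viterbo \cite{hv}, and comparison with radial Hamiltonians is taken from \cite{bps}. \\

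The plan of the paper is the following. Section \ref{s-flux} contains estimates for the flux and the deduction of Corollary \ref{c-neg}. Section \ref{s-discrete} introduces the discrete action. We construct the cycles in section \ref{s-cycles} and show how they produce orbits in section \ref{s-count}. Theorems \ref{t-main} and \ref{t-weak} are proved in sections \ref{s-main} and \ref{s-weak}, and Proposition \ref{p-sharp} and Corollary \ref{c-ae} in section \ref{s-sharp}.

\section{Tools}

We collect here the geometric estimates and the variational setting. Loops and homotopies in $M$ are Lipschitz, homology has rational coefficients, and $TM$ is identified with $\cotgb$ by the metric.

\subsection{Flux, the critical value and negatively curved manifolds}
\label{s-flux}

\begin{lemma}\label{l-flux}
Let $\alpha$ be $\sigma$-atoroidal. The flux is unchanged by reparametrizations of degree one, monotone or not. If $q,q'\in\alpha$ are at a small $C^0$ distance $d$, then
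\[
|\Phi(q)-\Phi(q')|\le C\|\sigma\|\,d\,\big(l(q)+l(q')\big),\qquad C=C(g).
\]
For each $D$ there is $B(D)>0$, depending only on $D$, $g$ and $\alpha$, such that $|\Phi(q)|\le B(D)\|\sigma\|$ whenever $l(q)\le D$.
\end{lemma}

{\bf Proof} A reparametrization is realized by a homotopy of zero area. Joining $q(t)$ to $q'(t)$ by short geodesics gives a homotopy of area at most $Cd(l(q)+l(q'))$. The constant speed loops in $\alpha$ of length at most $D$ form a $C^0$-precompact set, so each is close to one of finitely many of them. Hence each is joined to $\gamma_\alpha$ by a homotopy of uniformly bounded area. $\square$ \\

The argument for the next lemma is standard; compare \cite{merry}.

\begin{lemma}\label{l-mane}
Let $r_\sigma<\infty$. Then $\alpha$ is $\sigma$-atoroidal, and for $q\in\alpha$ and $\rho'\ge\rho\ge r_\sigma$,
\begin{equation}\label{e-mane}
-r_\sigma l(q)-\Phi(q)\le L_\alpha(r_\sigma),\qquad L_\alpha(\rho')\ge L_\alpha(\rho)+(\rho'-\rho)\,l_\alpha .
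\end{equation}
In particular $L_\alpha$ is finite and strictly increasing on $[r_\sigma,\infty)$.
\end{lemma}

{\bf Proof} Let $w$ be a homotopy from $q$ to $q'$ and $\theta$ a bounded primitive of $\tilde\sigma$. Lift $w$ to $[0,1]\times\reals$ and apply Stokes' theorem on $[0,1]\times[0,j]$. If $d$ is the length of $w(\cdot,0)$, we get $j|\int w^{\ast}\sigma|\le\sup|\theta|\,(j\,l(q)+j\,l(q')+2d)$. Letting $j\to\infty$,
\[
\Big|\int w^{\ast}\sigma\Big|\le r_\sigma\big(l(q)+l(q')\big).
\]
If $q=q'$ we may repeat $w$ any number of times, so the integral vanishes and $\alpha$ is $\sigma$-atoroidal. In general we obtain $-r_\sigma l(q)-\Phi(q)\le r_\sigma l(q')-\Phi(q')$, which gives the first inequality. The second follows from $l\ge l_\alpha$. $\square$ \\

The first estimate below is the usual construction of bounded primitives in negative curvature \cite{gromov}.

\begin{lemma}\label{l-neg}
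If the sectional curvature is at most $-1$, then $r_\sigma\le\|\sigma\|$, and $L_\alpha(r)\ge l_\alpha\sqrt{r^2-\|\sigma\|^2}$ for $r\ge\|\sigma\|$.
\end{lemma}

{\bf Proof} Let $J\not\equiv0$ be a normal Jacobi field along a unit speed geodesic, with $\langle J,J'\rangle(0)=0$. Put $j=|J|$ and $I(u)=\int_0^uj$. As $j^2$ is convex, $j$ is positive and nondecreasing for $u>0$, and there $j''\ge j$. Hence $j'\ge I$ and $(j^2-I^2)'\ge0$, so
\begin{equation}\label{e-jacobi}
\Big(\int_0^d|J|\,du\Big)^2\le|J(d)|^2-|J(0)|^2 .
\end{equation}
The Poincar\'e lemma in exponential coordinates about a point $o\in\widetilde M$ gives the primitive $\theta_x(v)=\int_0^d\tilde\sigma(\dot c,J)\,du$. Here $c:[0,d]\to\widetilde M$ is the geodesic from $o$ to $x$, and $J$ is the Jacobi field with $J(0)=0$, $J(d)=v$. Only the normal part of $J$ contributes, so $|\theta|\le\|\sigma\|$.

Now lift $q\in\alpha$ and $\gamma_\alpha$ to curves invariant under the same deck transformation, with $\tilde\gamma_\alpha$ of unit speed. Let $\tilde\gamma_\alpha(f(t))$ be the point of $\tilde\gamma_\alpha$ nearest to $\tilde q(t)$, so that $f(t+1)=f(t)+l_\alpha$. The perpendiculars from $\tilde\gamma_\alpha(f(t))$ to $\tilde q(t)$ project to a homotopy from a reparametrization of $\gamma_\alpha$ to $q$. The normal part $J$ of their variation field satisfies $|J(0)|=|\dot f|$ and $|J(d)|\le|\dot q|$. Also $\langle J,J'\rangle(0)=0$, because $\tilde\gamma_\alpha$ is a geodesic. By (\ref{e-jacobi}) and the triangle inequality in $\reals^2$,
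\[
|\Phi(q)|\le\|\sigma\|\int_0^1\sqrt{|\dot q|^2-\dot f^2}\,dt\le\|\sigma\|\sqrt{l(q)^2-l_\alpha^2}.
\]
By the Cauchy-Schwarz inequality, the right side is at most $r\,l(q)-l_\alpha\sqrt{r^2-\|\sigma\|^2}$. $\square$ \\

Since $L_\alpha(R)\le R\,l_\alpha$, Corollary \ref{c-neg} follows from Theorem \ref{t-main} and Lemma \ref{l-neg}.

\subsection{The discrete action functional}
\label{s-discrete}

Let $\alpha$ be $\sigma$-atoroidal and $H\in\mathcal H_R$. Fix a smooth function $\beta$ with $\beta=0$ on $[0,R]$, $0\le\beta'\le l_\alpha/2$ everywhere, and $\beta'=l_\alpha/2$ on $[R+1,\infty)$. We use the variable $y=-p$ and put
\[
G_t(q,y)=H_t(q,-y)-\beta(|y|).
\]
Let $\nabla^h$ and $\nabla^v$ be the horizontal and vertical gradients, and let $Y$ be the Lorentz force, $\langle Yu,v\rangle=\sigma(u,v)$. On $\{|y|<R\}$, Hamilton's equations for $H$ read
\begin{equation}\label{e-ode}
\dot q=-\nabla^vG_t,\qquad \nabla_ty=\nabla^hG_t+Y\dot q .
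\end{equation}
A solution of (\ref{e-ode}) which meets $\{|y|\ge R\}$ has $|y|$ constant and $|\dot q|\le l_\alpha/2$. So the one-periodic solutions of (\ref{e-ode}) in $\alpha$ are exactly the one-periodic orbits of $H$ in $\alpha$. The {\it action} of such an orbit is
\[
\int_0^1\big(\langle y,\dot q\rangle+G_t(q,y)\big)\,dt-\Phi(q).
\]

Fix $\Lambda\ge\max(l_\alpha,\sup|\nabla^vH|)$ and $D>\Lambda+1$. Then $|\nabla^vG|\le\Lambda$, and $\nabla^hG$ is bounded. For large $N$, let $Q_N\subset M^{\integers_N}$ be the open set of those $q=(q_i)$ with $\mathrm{dist}(q_i,q_{i+1})<D/N$ whose closed geodesic polygon lies in $\alpha$. We identify $q$ with this polygon, parametrized so that $q(i/N)=q_i$, and put $v_i=N\exp_{q_i}^{-1}(q_{i+1})$. We write $\av$ for the average over $i$, so that $l_\alpha\le l(q)=\av|v_i|<D$.

Let $E_N\to Q_N$ be the vector bundle with fibre $\bigoplus_iT_{q_i}M$. We define
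\[
A_N:E_N\to\reals,\qquad A_N(q,y)=\av\big(\langle y_i,v_i\rangle+G_{i/N}(q_i,y_i)\big)-\Phi(q),
\]
and $E_N^c=\{A_N<c\}$. The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$ and are uniform on $E_N$. We give $E_N\subset(TM)^N$ the average of the Sasaki metrics, with norm $\|\cdot\|$. If $P$ denotes parallel transport from $q_{i-1}$ to $q_i$, the components of $\nabla A_N$ are
\begin{align}
\nabla^v_iA_N&=v_i+\nabla^vG_{i/N},\label{e-gv}\\
\nabla^h_iA_N&=N(Py_{i-1}-y_i)+\nabla^hG_{i/N}+\tfrac12Y(Pv_{i-1}+v_i)\nonumber\\
&\qquad+O\big((1+|y_{i-1}|+|y_i|)/N\big).\label{e-gh}
\end{align}
To check (\ref{e-gh}), move $q_i$ in a unit direction $\xi$, keeping $y_i$ parallel. The edges have length $O(1/N)$, so by the Jacobi equation the covariant derivatives of $v_i$ and $v_{i-1}$ are $-N\xi+O(1/N)$ and $NP^{-1}\xi+O(1/N)$. The derivative of $\Phi$ is $\int\sigma(J,\dot q)\,dt$, where $J$ is the broken Jacobi field of the variation. This equals $\frac1{2N}\sigma(\xi,Pv_{i-1}+v_i)+O(1/N^2)$.

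\begin{lemma}\label{l-compact}
\begin{itemize}
\item[a)] There is $C_0$ such that, for all large $N$, the inequality $\|\nabla A_N(q,y)\|\le l_\alpha/4$ implies $\max|y_i|\le C_0$ and $|A_N(q,y)|\le C_0$.
\item[b)] Let $N_j\to\infty$, $x_j\in E_{N_j}$ and $\|\nabla A_{N_j}(x_j)\|\to0$. Then a subsequence of $x_j$ converges uniformly to a one-periodic orbit in $\alpha$, and along it $A_{N_j}(x_j)$ tends to the action of this orbit.
\end{itemize}
\end{lemma}

{\bf Proof} a) If all $|y_i|\ge R$, then (\ref{e-gv}) gives $l(q)\le l_\alpha/2+l_\alpha/4$, which is impossible. So some $|y_i|<R$. By (\ref{e-gh}), with $C_1$ independent of $N$,
\begin{equation}\label{e-w12}
\sum_i|Py_{i-1}-y_i|\le\big(\av N^2|Py_{i-1}-y_i|^2\big)^{1/2}\le C_1\big(1+\max|y_i|/N\big).
\end{equation}
The left side is at least $\max|y_i|-R$. This bounds $\max|y_i|$ for $N>2C_1$, and Lemma \ref{l-flux} then bounds $A_N$.

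b) Interpolate the $y_i$ linearly in a parallel frame along each edge. By a) and (\ref{e-w12}), the resulting loops $(q,y)$ are bounded in $W^{1,2}$. They are therefore equicontinuous, and a subsequence converges uniformly and weakly in $W^{1,2}$ to a loop in $\alpha$. By (\ref{e-gv}), $\dot q+\nabla^vG_t\to0$ in $L^2$ and $\av|Pv_{i-1}-v_i|^2\to0$. Then (\ref{e-gh}) gives $\nabla_ty-\nabla^hG_t-Y\dot q\to0$ in $L^2$. These expressions are affine in the derivatives, so the limit solves (\ref{e-ode}). The values converge because $\dot q$ converges in $L^2$ and, by Lemma \ref{l-flux}, the flux converges. $\square$ \\

Since $Q_N$ is not compact, we modify the gradient. Take $\chi\in C_c^\infty(Q_N,[0,1])$ equal to $1$ on the compact set $\{\max|v_i|\le\Lambda+1\}$, and put
\[
\mathcal V=-(\chi\nabla^hA_N,\nabla^vA_N),\qquad W=-dA_N(\mathcal V)=\chi\|\nabla^hA_N\|^2+\|\nabla^vA_N\|^2 .
\]

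\begin{lemma}\label{l-deform}
Let $N$ be large.
\begin{itemize}
\item[a)] The field $\mathcal V$ is complete and the critical set of $A_N$ is compact. On every closed subset of $E_N$ without critical points, $W$ has a positive lower bound.
\item[b)] If $[b,c]$ contains no critical value, then $H_\ast(E_N^c,E_N^b)=0$.
\item[c)] If $b<-C_0$, then $H_\ast(E_N,E_N^b)=0$.
\end{itemize}
\end{lemma}

{\bf Proof} Along a flow line, $q$ is constant or stays in the support of $\chi$, and $|y_i|$ grows at most linearly by (\ref{e-gv}). So $\mathcal V$ is complete. Where some $|v_i|>\Lambda+1$, (\ref{e-gv}) gives $W\ge1/N$. Elsewhere $W=\|\nabla A_N\|^2$, and by Lemma \ref{l-compact}\,a) this exceeds $(l_\alpha/4)^2$ off a compact set. This proves a). In the situation of b), it follows that the flow carries $E_N^c$ into $E_N^b$ in finite time.

For c), note that $\av|v_i|^2-\frac12l_\alpha\av|v_i|\ge\frac12l_\alpha^2$. Hence, for $s\ge0$,
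\[
A_N(q,y-sv)\le A_N(q,y)+2\max|H|-\tfrac12s\,l_\alpha^2 .
\]
Given a relative cycle, we first use the flow to push its boundary below the level $b-2\max|H|$. This is possible because there are no critical values in $(-\infty,b]$. The translations $y\mapsto y-sv$ then move the whole cycle into $E_N^b$, while its boundary stays there. $\square$ \\

{\bf Remark} Lemmas \ref{l-compact} and \ref{l-deform}\,a) hold, with the same proofs, for a segment of Hamiltonians in $\mathcal H_R$ parametrized by $\tau\in[0,1]$, with common $\Lambda$, $D$ and $\chi$. In Lemma \ref{l-compact}\,b) the parameter may then depend on $j$, and in Lemma \ref{l-deform}\,a) one takes closed subsets of $[0,1]\times E_N$.

\section{Proofs of Theorems \ref{t-main} and \ref{t-weak}}

We begin with an outline. To a loop $\gamma\in\alpha$ we attach a disc in $E_N$, on whose boundary $A_N$ is essentially at most $R\,l(\gamma)-\Phi(\gamma)$. This boundary links a section of $E_N$ on which $A_N$ is essentially at least $L_\alpha(r)+\min_{\bar U_r}H$. If the second number is the larger, the disc and its boundary give two different critical values, and letting $N\to\infty$ gives two orbits. Sliding the disc along $\gamma$ gives two more under $(\ast)$. Finally, we pass from $\bar U_r$ to $\Sigma_r$ by lowering the Hamiltonian inside $\Sigma_r$. The orbits created in this way have too little action to interfere, because $r$ is above the critical value.

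\subsection{Construction of the cycles}
\label{s-cycles}

Let $\gamma:\reals/l\integers\to M$ be a smooth unit speed loop in $\alpha$. We set
\[
a=R\,l-\Phi(\gamma),\qquad D=l+2\Lambda+1,\qquad \circl=\reals/2l\integers ,
\]
and choose a $2l$-periodic orthonormal frame $e_1=\dot\gamma,e_2,\dots,e_n$ along $\gamma$. For a vector or a real number $w$, put $\nu(w)=w/\sqrt{|w|^2+N^{-2}}$. Then $\nu$ is increasing on $\reals$, and
\begin{equation}\label{e-nu}
|\nu(w)|<1,\qquad\langle\nu(w),w\rangle\ge|w|-1/N .
\end{equation}
For $s\in\circl$ and $z=(z_0,\dots,z_{N-1})\in(\reals^n)^N$, define
\[
\xi_i=z_i^1-R,\qquad u_i=l-\Lambda\big(\nu(\xi_i)-\av\nu(\xi_j)\big),\qquad s_0=s,\quad s_{i+1}=s_i+u_i/N .
\]
Note that $s_N=s+l$ and $|u_i|<D$. We set
\[
\Gamma(s,z)=(q,y),\qquad q_i=\gamma(s_i),\qquad y_i=\sum_{j=1}^nz_i^j\,e_j(s_i).
\]
The polygon $q$ is $O(1/N)$-close to a reparametrization of $\gamma$, possibly with backtracking. So for large $N$ the map $\Gamma$ takes values in $E_N$ and, by Lemma \ref{l-flux},
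\begin{equation}\label{e-polygon}
\Phi(q)=\Phi(\gamma)+O(1/N),\qquad v_i=u_i\,e_1(s_i)+O(1/N).
\end{equation}
Let $\Delta$ be the intersection of the half-space $\{\av\xi_i\le0\}$ with a large closed ball about the origin of $\reals^{nN}$. It is a disc of dimension $nN$.

\begin{lemma}\label{l-disc}
If the radius of the ball is large enough, depending on $N$, then
\[
A_N\circ\Gamma\le a+\int_0^1\max H_t\,dt+o(1)\ \text{ on }\circl\times\Delta,\qquad A_N\circ\Gamma\le a+o(1)\ \text{ on }\circl\times\partial\Delta ,
\]
and the interior of $\Delta$ contains $\{\max|z_i|<R\}$.
\end{lemma}

{\bf Proof} By (\ref{e-polygon}),
\[
A_N\circ\Gamma=a+\av(u_i\xi_i)+\av H_{i/N}(q_i,-y_i)-\av\beta(|z_i|)+O\big((1+\av|z_i|)/N\big).
\]
Since $|z_i|\le R+1+2\beta(|z_i|)/l_\alpha$, for large $N$ the last two terms add up to at most $-\frac12\av\beta(|z_i|)+o(1)$. Moreover
\[
\av(u_i\xi_i)=l\av\xi_i-\Lambda\big(\av(\xi_i\nu(\xi_i))-\av\xi_i\cdot\av\nu(\xi_i)\big).
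\]
The bracket is nonnegative by Chebyshev's sum inequality. So $\av(u_i\xi_i)\le0$ on the half-space. This proves the first estimate. It also shows that $A_N\circ\Gamma\to-\infty$ as $z\to\infty$ in the half-space, which gives the second estimate on the spherical part of $\partial\Delta$.

On the flat part $\av\xi_i=0$, so (\ref{e-nu}) gives $\av(u_i\xi_i)\le-\Lambda\av|\xi_i|+\Lambda/N$. The vector $y_i-\xi_ie_1$ has norm at least $R$, so $H$ vanishes at its negative. Therefore $H_{i/N}(q_i,-y_i)\le\Lambda|\xi_i|$. Adding these two inequalities completes the second estimate. The last assertion is clear. $\square$ \\

Thus for every $c>a$ and all large $N$ we have classes
\[
\eta_0=\Gamma_\ast[\{0\}\times\Delta]\in H_{nN}(E_N,E_N^c),\qquad\eta_1=\Gamma_\ast[\circl\times\Delta]\in H_{nN+1}(E_N,E_N^c).
\]

\subsection{Linking and the number of orbits}
\label{s-count}

For $0\le r<R$, let $Z_r\subset E_N$ be the graph of the section $y_i=r\nu(v_i)$. By (\ref{e-nu}),
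\begin{equation}\label{e-section}
A_N\ge r\,l(q)-\Phi(q)+\int_0^1\min_{\bar U_r}H_t\,dt-o(1)\quad\text{on }Z_r .
\end{equation}

\begin{lemma}\label{l-link}
Let $c>a$ and let $N$ be large and even. Let $X\subset E_N$ be an open set containing $E_N^c$ and $\Gamma(\{0\}\times\Delta)$. Let $Z'$ be an open and closed subset of $Z_r\cap X$ which contains $Z_r\cap\Gamma(\{0\}\times\Delta)$. If $A_N\ge c$ on $Z'$, then $\eta_0\ne0$ in $H_{nN}(X,E_N^c)$.
\end{lemma}

{\bf Proof} Parallel transport identifies $T_{q_{2j}}M$ with $T_{q_{2j+1}}M$. So the bundle $E_N$ is the sum of two isomorphic bundles and is orientable. Hence $Z'$ is a cooriented submanifold of codimension $nN$, closed in $X$ and disjoint from $E_N^c$. Intersection with $Z'$ is then a homomorphism on $H_{nN}(X,E_N^c)$. Up to sign, its value on $\eta_0$ is the degree over $0$ of the map
\[
\Delta\to\reals^{nN},\qquad z\mapsto\big(z_i-r\nu(v_i)\big)_i ,
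\]
where $v_i=v_i(z)$ is written in the frame at $s_i$. Replace $r$ by $\tau r$, $\tau\in[0,1]$. At any zero we have $\max|z_i|\le r<R$, so no zero lies on $\partial\Delta$. The degree is therefore that of the identity, which is $1$. $\square$

\begin{prop}\label{p-count}
Suppose that $c>a$ and that $\eta_0\ne0$ in $H_{nN}(E_N,E_N^c)$ for all large even $N$. Then $H$ has a one-periodic orbit in $\alpha$ with action at least $c$, and one with action less than $c$. If $(\ast)$ holds, it has at least four one-periodic orbits in $\alpha$.
\end{prop}

{\bf Proof} Fix $a'\in(a,c)$ and $b<\min(a,-C_0)-1$. We consider two pairs $(X,E_N^d)$, each with two homology classes $\zeta_0,\zeta_1$:
\begin{itemize}
\item[i)] the pair $(E_N,E_N^{a'})$, with $\zeta_j=\eta_j$;
\item[ii)] the pair $(E_N^c,E_N^b)$, with $\zeta_j=\partial\eta_j$, where $\partial$ is the boundary map of the triple $(E_N,E_N^c,E_N^b)$.
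\end{itemize}
Let $\val(\zeta)$ be the infimum of those $\kappa>d$ such that $E_N^\kappa\subset X$ and $\zeta$ comes from $H_\ast(E_N^\kappa,E_N^d)$. In case i), the hypothesis gives $c\le\val(\zeta_0)<\infty$. In case ii), $\partial$ is injective by Lemma \ref{l-deform}\,c), so $\zeta_0\ne0$. Then $\val(\zeta_0)\ge b+1$ by Lemma \ref{l-deform}\,b), while $\val(\zeta_0),\val(\zeta_1)\le a'$ by Lemma \ref{l-disc}. In both cases $\val(\zeta_0)>d$, and it is a critical value by Lemma \ref{l-deform}. Letting $N\to\infty$, Lemma \ref{l-compact} gives one orbit with action at least $c$ and one with action at most $a'$.

Now assume $(\ast)$. We first construct a circle valued function on $E_N$. Integrating a closed $1$-form on $\widetilde M/Z(S)$ which represents $\psi$, we get a smooth $f:\widetilde M\to\reals$ with $f\circ S'=f+\psi(S')$ for $S'\in Z(S)$. A loop $q\in\alpha$ has a lift with $\tilde q(t+1)=S\tilde q(t)$, unique up to $Z(S)$. So we can define
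\[
\phi(q)=\int_0^1f(\tilde q(t))\,dt\in\reals/\integers,\qquad\phi_N(q,y)=\frac1N\sum_{i=0}^{N-1}f(\tilde q(i/N))\in\reals/\integers .
\]
The lifts of polygons in $Q_N$ lie in $\{x:\mathrm{dist}(x,Sx)\le D\}$. This set is compact modulo $Z(S)$. Indeed, write such a point as $x=S'x_0$, with $S'\in\pi_1(M)$ and $x_0$ in a compact fundamental domain. There are finitely many possibilities for $S'^{-1}SS'$, hence for the coset $Z(S)S'$. It follows that $|df|\le C_2$ on this set, and that
\begin{equation}\label{e-phase}
|d\phi_N(\mathcal V)|\le C_2\,\chi\,\|\nabla^hA_N\|
\end{equation}
with $C_2$ independent of $N$. The map $\phi_N\circ\Gamma$ has degree $2\psi(S)\ne0$ along $\circl$. Hence in both cases
\[
[d\phi_N]\cap\zeta_1=\pm2\psi(S)\,\zeta_0 .
\]
So $\val(\zeta_1)\ge\val(\zeta_0)$, and $\val(\zeta_1)$ is also a critical value.

We may assume that $H$ has finitely many one-periodic orbits in $\alpha$. We claim that $\val(\zeta_1)\ge\val(\zeta_0)+\delta$, with $\delta>0$ independent of $N$. By Lemma \ref{l-compact}, the claim yields four orbits with different actions.

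Choose a closed arc $I\subset\reals/\integers$, with midpoint $\vartheta$, which avoids the values of $\phi$ on the orbits. By Lemma \ref{l-compact}\,b) there is $\mu>0$ such that $\|\nabla A_N\|\ge\mu$ on $\phi_N^{-1}(I)$ for all large $N$. On this set, by (\ref{e-phase}),
\[
W\ge\chi\|\nabla A_N\|^2\ge(\mu/C_2)\,|d\phi_N(\mathcal V)| .
\]
Consider a segment of a flow line of $\mathcal V$ which ends on $\phi_N^{-1}(\vartheta)$. If it is not contained in $\phi_N^{-1}(I)$, then $A_N$ drops along it by at least $\delta=\mu|I|/(2C_2)$. If it is contained there and its duration is long enough, the same holds by Lemma \ref{l-deform}\,a).

Let $\kappa$ be slightly greater than $\val(\zeta_1)$, and put $\kappa'=\max(\kappa-\delta,d)$ and $O=X\cap\{\phi_N\ne\vartheta\}$. We have shown that the flow carries $E_N^\kappa$ into $X'=E_N^{\kappa'}\cup O$. So $\zeta_1$ comes from a class $\zeta'\in H_\ast(X',E_N^d)$. The class $[d\phi_N]$ vanishes on $O$, so it lifts to $H^1(X',O)$. The image of $[d\phi_N]\cap\zeta'$ in $H_\ast(X',E_N^{\kappa'})$ is therefore a cap product with an element of $H_\ast(X',E_N^{\kappa'}\cup O)=0$. Thus $\zeta_0$ comes from $H_\ast(E_N^{\kappa'},E_N^d)$. Since $\val(\zeta_0)>d$, we get $\val(\zeta_0)\le\kappa-\delta$, which proves the claim. $\square$

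\subsection{Proof of Theorem \ref{t-main}}
\label{s-main}

As $H$ has compact support, we may decrease $R$ slightly. By (\ref{e-mane}), this makes the inequality in the hypothesis strict. By continuity of $H$ and monotonicity of $L_\alpha$, we may then increase $r$ slightly, so that $r>r_\sigma$. Choose a smooth function $k$ on $S^1$ with
\[
k(t)<\min_{\Sigma_r}H_t,\qquad \bar k:=\int_0^1k\,dt>L_\alpha(R)-L_\alpha(r).
\]
Choose a smooth immersed loop $\gamma\in\alpha$ with $a=R\,l(\gamma)-\Phi(\gamma)<\bar k+L_\alpha(r)$. For $n\ge2$ this is possible by approximation; for $n=1$ we have $\sigma=0$ and take $\gamma_\alpha$. Since $L_\alpha(r_\sigma)<L_\alpha(r)$, we can fix $c'$ and $c$ with
\begin{equation}\label{e-levels}
\max\big(a,\ \bar k+L_\alpha(r_\sigma)\big)<c'<c<\bar k+L_\alpha(r).
\end{equation}

Next we define comparison Hamiltonians. Take $r_\sigma<r_1<r_2<r<r_3<R$ such that $H_t>k(t)$ on $\{r_1\le|p|\le r_3\}$. Interpolating between $k(t)$ and $H$ with a cutoff function of $|p|$, we obtain $K^1\in\mathcal H_R$ with
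\[
K^1_t=k(t)\ \text{ on }\bar U_r,\qquad K^1\le H\ \text{ on }\{|p|\ge r_1\}.
\]
Let $h$ be a smooth nonincreasing function, equal to a large positive constant on $[0,r_1]$ and to zero on $[r_2,\infty)$. Put
\[
K^\tau=K^1-(1-\tau)\,h(|p|),\qquad\tau\in[0,1].
\]
If $h(0)$ is large enough, then $K^0\le H$ everywhere. We use the same $\Lambda$, $D$, $\chi$, $\Gamma$ and $\Delta$ for $H$ and all $K^\tau$. We write $A_N^\tau$, $\mathcal V^\tau$, $W^\tau$ for the objects attached to $K^\tau$, and take $N$ large and even.

By (\ref{e-section}) and (\ref{e-levels}), $A_N^1\ge c$ on $Z_r$. Lemma \ref{l-link}, with $X=E_N$ and $Z'=Z_r$, gives
\begin{equation}\label{e-nonzero}
\eta_0\ne0\quad\text{in }H_{nN}(E_N,\{A_N^1<c\}).
\end{equation}

\begin{lemma}\label{l-lower}
For large $N$, inclusion induces an injective map
\[
H_\ast(E_N,\{A^1_N<c\})\to H_\ast(E_N,\{A^0_N<c\}).
\]
\end{lemma}

{\bf Proof} Consider the closed set
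\[
\mathcal B_N=\{(\tau,q,y)\in[0,1]\times E_N: A_N^\tau(q,y)\ge c',\ \min|y_i|\le r_2\}.
\]
We claim that for large $N$ it contains no point at which $\nabla A_N^\tau=0$. Otherwise, by Lemma \ref{l-compact} and the Remark in section \ref{s-discrete}, some $K^\tau$ has an orbit in $\alpha$ which meets $\bar U_{r_2}$ and has action at least $c'$. On $U_r$ we have $K^\tau_t=k(t)-(1-\tau)h(|p|)$. So $|y|=\rho$ is constant along the orbit, and $\rho>r_1$ because the orbit is not constant. By (\ref{e-ode}), $\dot q=(1-\tau)h'(\rho)\,y/\rho$. As $h'\le0$, we get $\langle y,\dot q\rangle=-\rho|\dot q|$. By (\ref{e-mane}) and (\ref{e-levels}), the action is at most
\[
\bar k-r_\sigma l(q)-\Phi(q)\le\bar k+L_\alpha(r_\sigma)<c' .
\]
This contradiction proves the claim.

By Lemma \ref{l-deform}\,a), $W^\tau\ge\mu_N>0$ on $\mathcal B_N$. The derivative $\partial_\tau A_N^\tau=\av h(|y_i|)$ is at most $h(0)$, and vanishes if $\min|y_i|\ge r_2$. Hence, along a solution of
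\[
\frac{dx}{d\tau}=\frac{h(0)}{\mu_N}\,\mathcal V^\tau(x),
\]
the derivative of $A_N^\tau(x(\tau))$ is nonpositive whenever its value is at least $c'$. So the evolution map $\Psi_\tau$, from time $\tau$ to time $1$, sends $\{A_N^\tau<c\}$ into $\{A_N^1<c\}$. Since $A_N^\tau\le A_N^1$, every $\Psi_\tau$ maps the pair $(E_N,\{A_N^1<c\})$ to itself. Thus the identity $\Psi_1$ of this pair is homotopic to $\Psi_0$, which factors through the inclusion into $(E_N,\{A_N^0<c\})$. $\square$ \\

{\bf Proof of Theorem \ref{t-main}} By (\ref{e-nonzero}) and Lemma \ref{l-lower}, $\eta_0\ne0$ in $H_{nN}(E_N,\{A_N^0<c\})$. Since $K^0\le H$, the sublevel set $E_N^c$ of $H$ is contained in $\{A_N^0<c\}$. Hence $\eta_0\ne0$ in $H_{nN}(E_N,E_N^c)$, and Proposition \ref{p-count} applies. $\square$

\subsection{Proof of Theorem \ref{t-weak}}
\label{s-weak}

We take $\gamma=\gamma_\alpha$, so that $\Phi(\gamma)=0$ and $a=R\,l_\alpha$. Again $N$ is large and even. \\

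{\bf Proof of a)} Put $k=\int_0^1\min_MH_t\,dt>a$. The number $D=l_\alpha+2\Lambda+1$ does not depend on $\sigma$. Let $\epsilon=(k-a)/B(D)$. If $\|\sigma\|<\epsilon$, choose $c$ with $a<c<k-B(D)\|\sigma\|$. All polygons in $Q_N$ have length less than $D$, so $A_N\ge c$ on $Z_0$ by (\ref{e-section}) and Lemma \ref{l-flux}. Now apply Lemma \ref{l-link}, with $X=E_N$ and $Z'=Z_0$, and Proposition \ref{p-count}. $\square$ \\

{\bf Proof of b)} Put $D_0=l_\alpha+(a+m)/r$ and $\epsilon=r\,l_\alpha/B(D_0)$. Let $\|\sigma\|<\epsilon$, and define $\delta>0$ by $3\delta=r\,l_\alpha-B(D_0)\|\sigma\|$. Set $c=a+\delta$ and $c^+=a+k+m+\delta$. By Lemma \ref{l-disc}, the set $X=E_N^{c^+}$ contains $\Gamma(\{0\}\times\Delta)$. By (\ref{e-section}) and Lemma \ref{l-flux},
\[
A_N\ge k+r\,(l(q)-l_\alpha)+2\delta\quad\text{on }Z_r\cap\{l(q)\le D_0\}.
\]
The right side exceeds $c$, and it exceeds $c^+$ when $l(q)=D_0$. So $Z'=Z_r\cap X\cap\{l(q)<D_0\}$ is open and closed in $Z_r\cap X$, and $A_N\ge c$ on $Z'$.

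At a point of $Z_r\cap\Gamma(\{0\}\times\Delta)$ we have $\Phi(q)=o(1)$ by (\ref{e-polygon}). Then (\ref{e-section}) and Lemma \ref{l-disc} give $r\,l(q)\le a+m+o(1)$, so the point lies in $Z'$. By Lemma \ref{l-link}, $H_{nN}(E_N^{c^+},E_N^c)\ne0$. Hence $A_N$ has a critical point by Lemma \ref{l-deform}\,b), and Lemma \ref{l-compact}\,b) gives the orbit. $\square$

\subsection{Proof of Proposition \ref{p-sharp} and Corollary \ref{c-ae}}
\label{s-sharp}

Both statements rest on a lower bound for the capacity in terms of periods. Let $F$ be smooth, proper and bounded below, or let $F=|p|$. Let $T(e)\in(0,\infty]$ be the infimum of those $T>0$ for which $-X_F$ has a $T$-periodic orbit in $\alpha$ on $\{F=e\}$.

\begin{lemma}\label{l-period}
If $e_0<e_1$, $\bar U_r\subset\{F\le e_0\}$ and $\{F<e_1\}\subset U_R$, then
\[
\int_{e_0}^{e_1}T(e)\,de\le c_{BPS}(U_R,\bar U_r;\alpha).
\]
\end{lemma}

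{\bf Proof} Since $F$ is proper and $l_\alpha>0$, the Arzel\`a-Ascoli theorem shows that $T$ is positive and lower semicontinuous. So its integral is the supremum of $\int\varphi$ over all $\varphi\in C_c^\infty((e_0,e_1))$ with $0\le\varphi<T$. For such $\varphi$, the Hamiltonian $H=\int_F^\infty\varphi$ belongs to $\mathcal H_R$ and equals $\int\varphi$ on $\bar U_r$. Its vector field is $-\varphi(F)X_F$, which has no one-periodic orbit in $\alpha$. $\square$ \\

{\bf Proof of Corollary \ref{c-ae}} Take $r=r_\sigma$, $e_0=\max_{\bar U_r}F$, any $e_1>e_0$ and $R$ large. By Lemma \ref{l-period} and Corollary \ref{c-cap}, $T$ is finite almost everywhere on $(e_0,e_1)$. There are countably many non-trivial classes, and reversing time permutes them. $\square$ \\

{\bf Proof of Proposition \ref{p-sharp}} Take $F=|p|$. Then $T(\rho)$ is the least length of a closed unit speed curve in $\alpha$ satisfying
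\begin{equation}\label{e-magnetic}
\rho\,\nabla_t\dot q=Y\dot q .
\end{equation}

a) By Lemma \ref{l-period}, it suffices to show that $\int_r^RT=C_\alpha(r,R)$. For $\sigma=0$ both sides equal $(R-r)l_\alpha$. In general, let $\rho>r_\sigma$. Then
\[
\rho\,l(q)-\Phi(q)\ge L_\alpha(r_\sigma)+(\rho-r_\sigma)\,l(q),
\]
so minimizing sequences for $L_\alpha(\rho)$ have bounded length. By the Arzel\`a-Ascoli theorem and Lemma \ref{l-flux} there is a minimizer $q_\rho$ (compare \cite{merry}). Locally it minimizes length for the Finsler metric $\rho|v|-\theta(v)$, where $\theta$ is a small local primitive of $\sigma$. So, parametrized by arc length, it is smooth and solves (\ref{e-magnetic}). The uniqueness hypothesis gives $T(\rho)=l(q_\rho)$.

We have $L_\alpha(\rho')\le L_\alpha(\rho)+(\rho'-\rho)\,l(q_\rho)$ for all $\rho'$, so $L_\alpha'=T$ wherever $L_\alpha$ is differentiable in $(r,R)$. As an infimum of increasing affine functions, $L_\alpha$ is concave, increasing and upper semicontinuous, hence continuous on $[r_\sigma,\infty)$. Therefore $\int_r^RT=L_\alpha(R)-L_\alpha(r)$.

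If $M$ is negatively curved and $\|\sigma\|_{C^1}/r$ is small, the uniqueness hypothesis holds as in \cite{niche}. Indeed, by structural stability, for every $\rho\ge r$ the flow of (\ref{e-magnetic}) is orbit equivalent to the geodesic flow by a homeomorphism close to the identity, and $\alpha$ contains only one closed geodesic.

b) This is the horocycle example of \cite{ginzburg} and \cite{niche}. The solutions of (\ref{e-magnetic}) are the curves of constant geodesic curvature $s/\rho$. For $\rho\le s$ they lift to circles or horocycles in the hyperbolic plane, so none of them closes up in $\alpha$ and $T(\rho)=\infty$. By Lemma \ref{l-period}, both capacities are infinite for $r<s$. Corollary \ref{c-cap} then forces $r_\sigma\ge s$, and Lemma \ref{l-neg} gives $r_\sigma=s$.

For $\rho>s$, the only closed solution in $\alpha$ is the equidistant curve of $\gamma_\alpha$ at the distance $d$ given by $\tanh d=s/\rho$, on the side fixed by the orientation. Thus
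\[
T(\rho)=l_\alpha\cosh d=\frac{l_\alpha\,\rho}{\sqrt{\rho^2-s^2}} .
\]
Integrating from $r$ to $R$ and using a), we obtain the formula. $\square$ \\

{\bf Remark} The number four is also optimal. Let $M$ be negatively curved and $\sigma=0$. Take $H=h(|p|)$, with $h$ nonincreasing, constant and large on $[0,r]$, and such that $h'=-l_\alpha$ at exactly two points, where $h''\ne0$. The orbits in $\alpha$ form two Morse-Bott circles (Lemma 5.3.2 in \cite{bps}). A suitable arbitrarily small time-dependent perturbation replaces each such circle by exactly two orbits \cite{cfhw}.

\begin{thebibliography}{99}

\bibitem{bps} P. Biran, L. Polterovich, D. Salamon, Propagation in Hamiltonian dynamics and relative symplectic homology, {\it Duke Math. J.} 119 (2003), 65--118.

\bibitem{chaperon} M. Chaperon, Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens, {\it C. R. Acad. Sci. Paris} 298 (1984), 293--296.

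\bibitem{cfhw} K. Cieliebak, A. Floer, H. Hofer, K. Wysocki, Applications of symplectic homology II: stability of the action spectrum, {\it Math. Z.} 223 (1996), 27--45.

\bibitem{cfp} K. Cieliebak, U. Frauenfelder, G. P. Paternain, Symplectic topology of Ma\~n\'e's critical values, {\it Geom. Topol.} 14 (2010), 1765--1870.

\bibitem{fmp} U. Frauenfelder, W. J. Merry, G. P. Paternain, Floer homology for magnetic fields with at most linear growth on the universal cover, arXiv:1108.3044.

\bibitem{ginzburg} V. L. Ginzburg, On the existence and non-existence of closed trajectories for some Hamiltonian flows, {\it Math. Z.} 223 (1996), 397--409.

\bibitem{gole} C. Gol\'e, Periodic orbits for Hamiltonian systems in cotangent bundles, arXiv:math/9201297.

\bibitem{gong} W. Gong, Symplectic deformations of Floer homology and non-contractible periodic orbits in twisted disc bundles, arXiv:1801.08773.

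\bibitem{gx} W. Gong, J. Xue, Floer homology in the cotangent bundle of a closed Finsler manifold and noncontractible periodic orbits, arXiv:1902.00912.

\bibitem{gm} Y. Groman, W. J. Merry, The symplectic cohomology of magnetic cotangent bundles, arXiv:1809.01085.

\bibitem{gromov} M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, {\it J. Differential Geom.} 33 (1991), 263--292.

\bibitem{hv} H. Hofer, C. Viterbo, The Weinstein conjecture in cotangent bundles and related results, {\it Ann. Scuola Norm. Sup. Pisa} 15 (1988), 411--445.

\bibitem{kling} W. Klingenberg, {\it Riemannian Geometry}, de Gruyter, 1982.

\bibitem{merry} W. J. Merry, Closed orbits of a charge in a weakly exact magnetic field, {\it Pacific J. Math.} 247 (2010), 189--212.

\bibitem{niche} C. J. Niche, Non-contractible periodic orbits of Hamiltonian flows on twisted cotangent bundles, arXiv:math/0312074.

\bibitem{sw} P. A. S. Salom\~ao, J. Weber, An almost existence theorem for non-contractible periodic orbits in cotangent bundles, {\it S\~ao Paulo J. Math. Sci.} 6 (2012), 385--394.

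\bibitem{weber} J. Weber, Noncontractible periodic orbits in cotangent bundles and Floer homology, {\it Duke Math. J.} 133 (2006), 527--568.

\end{thebibliography}

\end{document}
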